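\documentclass[12pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
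\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\title[Optimal bounds for CM Picard curves]{Optimal bounds on the primes dividing invariants of CM Picard curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K{\i}l{\i}\c{c}er, Lorenzo Garc\'ia and Streng showed that the primes in the denominators of the invariants of a Picard curve with complex multiplication are less than $196\Delta^{3/2}$, where $\Delta$ is the discriminant of the real part of the endomorphism ring. We replace this by $\frac{8}{27}\Delta$. We show that the new bound is asymptotically attained at every large prime $p\equiv 2\bmod 3$, while primes $p\equiv 1\bmod 3$ never occur.

The constant $\frac{8}{27}$ remains optimal for maximal orders. The same construction disproves the conjecture of those authors on the exponents of the primes.
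\end{abstract}

\maketitle

\section{Introduction}

Curves with \emph{complex multiplication (CM)} are usually constructed by approximating their \emph{class polynomials} numerically. In genus greater than one, the coefficients of these polynomials are rational numbers that need not be integers. To recognize them, one has to know which primes can divide the denominators, and to which powers.

In genus $2$, this problem was solved through work of Goren--Lauter~\cite{GL}, Bruinier--Yang~\cite{BY} and Lauter--Viray~\cite{LV}, among others. In genus $3$, the primes of bad reduction are bounded in~\cite{KLLNOS} and studied algorithmically in~\cite{IKLLMV}.

For Picard curves, K{\i}l{\i}\c{c}er, Lorenzo Garc\'ia and Streng~\cite{KLS} introduced invariants whose denominators come from a very special kind of reduction. They proved that a prime in such a denominator satisfies
\[
p\leq \tr(\mu^2)^3\qquad\text{and}\qquad p<196\,\Delta(\OO_+)^{3/2},
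\]
where $\OO_+$ is the real part of the endomorphism ring and $\mu$ is any irrational element of $\Z+2\OO_+$. They also conjectured a bound on the exponents.

In this paper we find the optimal form of both inequalities:
\[
p<\tfrac{8}{27}\,\Delta(\OO_+)\leq \tfrac{1}{432}\tr(\mu^2)^3 .
\]
Most of the work goes into the converse. Every large prime $p\equiv2\bmod 3$ occurs for a curve with $\Delta(\OO_+)=(\frac{27}{8}+o(1))p$ (Theorem~\ref{thm:main}). For almost all of these primes, both inequalities are asymptotically attained by a curve with CM by a maximal order (Theorem~\ref{thm:maximal}). We also show that the conjecture on the exponents is false (Theorem~\ref{thm:conj}).

For the upper bound we attach to the reduction a totally positive element of trace at most $2$ in the inverse different of $\OO_+$. This idea goes back to Gross--Zagier~\cite{GZ1}. In the present setting it is due to Howard~\cite{Howard}, who computed the intersection of CM cycles with Kudla--Rapoport divisors. His formula applies when the order is maximal and $\Delta(\OO_+)$ is prime to~$6$. We do not use the formula, but its shape suggests both the linear bound and the multiplicities behind Theorem~\ref{thm:conj}.

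The converse comes down to finding an ideal class of $\Q(\sqrt{-2p})$ that has nearly the same least norm as its square. The joint distribution of a class and its square was studied by Aka--Einsiedler--Shapira~\cite{AES} and Einsiedler--Lindenstrauss~\cite{EL} under two splitting conditions. Blomer--Brumley--Radziwi{\l}{\l}~\cite{BBR} replaced these conditions by a zero-free region, but their theorem excludes the product of two modular curves, which is our case. We only need existence, and we prove it by a pigeonhole argument in the style of Linnik~\cite{Linnik}. The small split primes that this requires are supplied by the recent proof of the quasi-Riemann hypothesis~\cite{QRH}.

\section{Denominator primes and statement of the main theorem}

In this section we recall the setting of \cite{KLS} and state our results.

\subsection{Picard curves and their invariants}

A \emph{Picard curve} over a field of characteristic different from $2$ and $3$ is a smooth plane quartic
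\[
C:\ y^3=x^4+ax^2+bx+c .
\]
Give $a,b,c$ the weights $2,3,4$. As in \cite{KLS}, an \emph{absolute invariant} is a quotient $j=u/b^l$ with $u\in\Z[a,b,c]$ homogeneous of weight $3l$. The absolute invariants form a ring generated by $j_1=a^3/b^2$, $j_2=ac/b^2$ and $j_3=c^3/b^4$.

\subsection{Complex multiplication}

A Picard curve $C$ over $\Qbar$ has \emph{primitive CM by} $\OO$ if $\End(\Jac(C))$ is isomorphic to an order $\OO$ in a number field $K$ of degree $6$. The automorphism $\rho:(x,y)\mapsto(x,\zeta_3y)$ then gives a cube root of unity $\zeta_3\in\OO$, and $K=K_+(\zeta_3)$ for a totally real cubic field $K_+$. We put $\OO_+=\OO\cap K_+$, and write $\tr$ for the trace of $K_+$ and $\Delta(\OO_+)$ for the discriminant. The Jacobian is simple, so $b\neq0$ \cite[Remark~2.1]{KLS}.

We call $p$ a \emph{denominator prime} of $C$ if $v(j(C))<0$ for some absolute invariant $j$ and some valuation $v$ of $\Qbar$ above $p$.

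\subsection{Statement of the results and outline of the proofs}

\begin{theorem}\label{thm:main}
\textup{(a)} Let $C$ be a Picard curve with primitive CM by an order $\OO$, and let $\mu\in\Z+2\OO$ be such that $K_+=\Q(\mu)$. Every denominator prime $p$ of $C$ satisfies $p\not\equiv1\bmod 3$ and
\[
p<\frac{8}{27}\,\Delta(\OO_+)\leq\frac{1}{432}\tr(\mu^2)^3 .
\]

\textup{(b)} Let $\epsilon>0$. Every sufficiently large prime $p\equiv2\bmod3$ is a denominator prime of a Picard curve with primitive CM by an order $\OO$ such that
\[
p>(1-\epsilon)\,\frac{8}{27}\,\Delta(\OO_+).
\]
\end{theorem}

Thus the least discriminant $\Delta(\OO_+)$ at which $p$ occurs is asymptotic to $27p/8$ as $p\to\infty$ through the primes that are $2$ modulo $3$. The next theorem shows that the constant $1/432$ is optimal too, and that neither constant improves for maximal orders.

\begin{theorem}\label{thm:maximal}
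Let $\epsilon>0$. For all but $O_\epsilon(X^{99/100})$ of the primes $p\leq X$ with $p\equiv2\bmod3$, there are a Picard curve $C$ with primitive CM by a maximal order $\OO$ and a generator $\mu\in\Z+2\OO$ of $K_+$, such that $p$ is a denominator prime of $C$ and
\[
p>(1-\epsilon)\,\frac{1}{432}\tr(\mu^2)^3 .
\]
\end{theorem}

\begin{remark}
The preprint \cite{QRH} is used for Theorem~\ref{thm:main}(b) and for nothing else. We do not know whether the exceptional set in Theorem~\ref{thm:maximal} is finite.
\end{remark}

Section~\ref{sec:functionals} introduces positive functionals on cubic rings. In Section~\ref{sec:upper} we show that a denominator prime divides the determinant of such a functional, which gives Theorem~\ref{thm:main}(a). Section~\ref{sec:curves} goes in the other direction and constructs curves from a functional.

It then remains to find functionals with prescribed determinant. Section~\ref{sec:rings} builds them from ideals of $\Z[\sqrt{-2p}]$, and Section~\ref{sec:split} finds suitable ideals and proves Theorem~\ref{thm:main}(b). Section~\ref{sec:maximal} proves Theorem~\ref{thm:maximal} by a sieve, using a variance estimate from Appendix~\ref{appendix}. We disprove the conjecture of \cite{KLS} in Section~\ref{sec:conj} and give two examples in Section~\ref{sec:examples}.

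\section{Positive functionals on cubic rings}\label{sec:functionals}

A \emph{cubic ring} is a commutative ring $R$ that is free of rank $3$ over $\Z$. A \emph{positive functional} on $R$ is a $\Z$-linear map $\phi:R\to\Z$ with $\phi(x^2)>0$ for all $x\neq0$. We write $n(\phi)$ for the determinant of the bilinear form $\phi(xy)$ on $R$.

If $R$ has a positive functional $\phi$, then $R\otimes\R$ has no nilpotents and no factor $\CC$, so $R\otimes\R\cong\R^3$. Hence $\phi(x)=\tr(\alpha x)$ for a unique element $\alpha=\alpha_\phi$ of the trace dual $R^\vee$. The coordinates $\alpha_1,\alpha_2,\alpha_3$ of $\alpha$ are positive and have sum $\phi(1)$. By the inequality of the arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
n(\phi)=[R^\vee:\alpha R]=\alpha_1\alpha_2\alpha_3\,\Delta(R)\leq\Big(\frac{\phi(1)}{3}\Big)^3\Delta(R).
\end{equation}

Suppose that $R$ is an order in a field and $p\nmid\Delta(R)$. Then $R^\vee\otimes\Z_p=R\otimes\Z_p$ is a product of unramified discrete valuation rings. So $p$ divides $n(\phi)$ if and only if $\ord_\fq(\alpha_\phi)>0$ for some prime $\fq$ of $R$ above $p$. When $p$ is large, the prime $\fq$ determines $\phi$ up to scaling.

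\begin{lemma}\label{lem:rigid}
Let $R$ be an order of discriminant $\Delta$ in a totally real cubic field. Let $\fq$ be a prime of $R$ above a prime $p$ with $p\nmid\Delta$ and $p^6>4\Delta^5$. Then any two positive functionals $\phi$ with $\phi(1)\leq2$ and $\ord_\fq(\alpha_\phi)>0$ are proportional.
\end{lemma}

\begin{proof}
Let $\alpha,\alpha'\in\fq R^\vee$ correspond to two such functionals. The index $t=[\fq R^\vee:\alpha R]$ is at most $\alpha_1\alpha_2\alpha_3\Delta/p$, and $\xi=t\alpha'/\alpha$ lies in $R$. We have
\[
0<\xi_1\leq\alpha_1'\alpha_2\alpha_3\Delta/p<2\Delta/p,
\]
and likewise for $\xi_2$ and $\xi_3$. Three numbers in an interval of length $s$ have discriminant at most $s^6/16$. So the discriminant of $\xi$ is at most $4(\Delta/p)^6<\Delta$. This forces $\xi\in\Q$.
\end{proof}

The next lemma will spare us from checking that the rings of Section~\ref{sec:rings} are domains.

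\begin{lemma}\label{lem:domain}
Let $\phi$ be a positive functional on a cubic ring $R$ with $\phi(1)=2$. If $n(\phi)$ is a prime $p\geq5$ and $p>\frac{9}{32}\Delta(R)$, then $R$ is an order in a totally real cubic field.
\end{lemma}

\begin{proof}
Otherwise $R\otimes\Q$ has a factor $\Q$, say with idempotent $\pi=(1,0,0)$. Write $R\cap\Q\pi=\Z f\pi$ with $f\in\Z_{>0}$. The ring $R+\Z\pi$ contains $R$ with index $f$, so $f^2\leq\Delta(R)<4p$. We have $\alpha_1=m/f$ with $m=\phi(f\pi)\in\Z_{>0}$. Since $\pi\in R^\vee$, the element $p\alpha^{-1}\pi=(p/m)f\pi$ lies in $R$. Hence $m\in\{1,p\}$.

On the other hand, $\frac{9}{32}<\alpha_1\alpha_2\alpha_3\leq\frac14\alpha_1(2-\alpha_1)^2$ gives $\frac12<\alpha_1<1$. This excludes $m=1$. If $m=p$, it gives $p<f<2\sqrt p$, which is false.
\end{proof}

\section{Using the reduction to get the upper bound}\label{sec:upper}

In this section we prove Theorem~\ref{thm:main}(a). For a homomorphism $f$ between principally polarized abelian varieties, we write $f^\dagger$ for its adjoint with respect to the polarizations.

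\begin{lemma}\label{lem:phiI}
Let $p\geq5$ and let $R$ be an order in a totally real cubic field. Let $A$ be a principally polarized abelian threefold over $\Fbar$ with an action of $R[\zeta_3]$ on which $\dagger$ is complex conjugation. Suppose that $\zeta_3$ has two distinct eigenvalues on $\Lie(A)$.

Let $E$ be an elliptic curve with an action of $\Z[\zeta_3]$, and let $I:E\to A$ be non-zero and $\Z[\zeta_3]$-linear. Then $\phi_I(x)=I^\dagger xI$ is a positive functional on $R$. Moreover, $p\mid n(\phi_I)$ and $p\equiv2\bmod3$.
\end{lemma}

\begin{proof}
The endomorphism $I^\dagger xI$ of $E$ is self-adjoint, hence an integer. If $x\neq0$, then $x$ is an isogeny, so $\phi_I(x^2)=(xI)^\dagger(xI)>0$. Take a basis $w_1,w_2,w_3$ of $R$ and let $F=(w_1I,w_2I,w_3I):E^3\to A$. Then
\begin{equation}\label{eq:gram}
F^\dagger F=\big(\phi_I(w_iw_j)\big)_{i,j},
\end{equation}
so $F$ is a $\Z[\zeta_3]$-linear isogeny. If $p\nmid n(\phi_I)$, then $F$ is an isomorphism on tangent spaces. This is impossible, because $\zeta_3$ is a scalar on $\Lie(E^3)$.

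Suppose that $p=\pi\overline\pi$ splits in $\Z[\zeta_3]$. The dimension of the $p$-divisible group $A[\pi^\infty]$ is the multiplicity of one of the eigenvalues of $\zeta_3$, so it is $1$ or $2$. The isogenous group $E^3[\pi^\infty]$ has dimension $0$ or $3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We start with the second inequality. We have $\mu\in\Z+2\OO_+$, so $64\Delta(\OO_+)\leq\Delta(\Z[\mu])$. Let $T^3-PT+U$ be the minimal polynomial of $\mu-\frac13\tr(\mu)$. Then $2P\leq\tr(\mu^2)$, and
\[
\Delta(\Z[\mu])=4P^3-27U^2\leq\tfrac12\tr(\mu^2)^3 .
\]
This gives $\frac8{27}\Delta(\OO_+)\leq\frac1{432}\tr(\mu^2)^3$.

As $\Delta(\OO_+)\geq49$, we may now assume $p\geq5$. Let $v$ be a valuation above $p$ with $v(j(C))<0$. The Jacobian has potentially good reduction; let $A$ over $\Fbar$ be its reduction at $v$. The basis $dx/y$, $dx/y^2$, $x\,dx/y^2$ of differentials on $C$ shows that $\zeta_3$ has two distinct eigenvalues on the tangent space, and they stay distinct modulo~$v$.

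By \cite[Lemma~3.1 and Proposition~3.4]{KLS}, there are an elliptic curve $I:E\hookrightarrow A$ that is stable under $\zeta_3$, a homomorphism $s:A\to E$ and an integer $d\in\{1,2\}$ with
\[
sI=[d]\qquad\text{and}\qquad(Is)^\dagger=Is .
\]
(The stability under $\zeta_3$ is part (c) of that proposition.) Let $m=I^\dagger I=\phi_I(1)$. Then $dI=(Is)^\dagger I=ms^\dagger$, so $E[m]\subset\ker(dI)=E[d]$ and $m\leq2$. Lemma~\ref{lem:phiI} and \eqref{eq:amgm} now give $p\equiv2\bmod3$ and
\[
p\leq n(\phi_I)\leq\tfrac{8}{27}\Delta(\OO_+).
\]
The outer terms are not equal, because $27p$ is odd.
\end{proof}

\section{Using a functional to get curves}\label{sec:curves}

In this section we reverse the construction of Section~\ref{sec:upper}. Only the case $r=1$ is needed for Theorems~\ref{thm:main} and~\ref{thm:maximal}. The general case is for Section~\ref{sec:conj}.

\begin{proposition}\label{prop:curves}
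Let $R$ be an order of discriminant $\Delta$ in a totally real cubic field $K_+$. Let $p\equiv2\bmod3$ be a prime with $p\nmid\Delta$ and $p^6>4\Delta^5$, and let $v$ be a valuation of $\Qbar$ with $v(p)=1$. Let $r$ be a product of $k\geq0$ distinct primes that are $1$ modulo $3$.

Suppose that $R$ has a positive functional $\phi$ with $\phi(1)=2$ and $n(\phi)=rp$. Then there are at least $\lceil 2^k/6\rceil$ pairwise non-isomorphic Picard curves $C$ over $\Qbar$ that have primitive CM by an order containing $R[\zeta_3]$ and satisfy $v(j_3(C))\leq-1$.
\end{proposition}

The hypotheses imply $p\geq5$ and $p^2>\Delta$. Put $n=rp$ and $K=K_+(\zeta_3)$. Let $W$ be the ring of Witt vectors of $\Fbar$, and embed $\Qbar$ into an algebraic closure of $W[1/p]$ according to~$v$.

\subsection{Construction of the curves}

Let $\mathcal E$ be the elliptic curve $y^2=x^3+1$ over $W$ with an action of $\Z[\zeta_3]$, and let $\mathcal E'$ be the same curve with the conjugate action. Denote the special fibres by $E$ and $E'$. Since $p\equiv2\bmod3$, the Frobenius map $\mathrm{Fr}:E\to E'$ is $\Z[\zeta_3]$-linear.

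The ring $R[\zeta_3]$ acts on $B=E\otimes_\Z R\cong E^3$. The form $\phi(xy)$ defines a polarization $\lambda_B$ of degree $n^2$ on $B$, whose Rosati involution is complex conjugation on $R[\zeta_3]$. As $n$ is squarefree, the form has elementary divisors $1,1,n$. Its radical on $R/nR$ is therefore an ideal spanned by one primitive vector $w\in R$, and $\ker\lambda_B=E[n]\otimes w$.

There are $2^k$ ideals $(\gamma)$ of norm $r$ in $\Z[\zeta_3]$. For each of them let
\[
G_\gamma=\ker(\mathrm{Fr}\circ\gamma)\otimes w\subset\ker\lambda_B,\qquad A=A_\gamma=B/G_\gamma .
\]
The group scheme $G_\gamma$ has order $n$ and is stable under $R[\zeta_3]$. It is a product of group schemes of distinct prime orders, so it is isotropic, and $\lambda_B$ descends to a principal polarization of $A$ \cite[\S23]{Mumford}. The map $I=I_\gamma:E\to A$ induced by $Q\mapsto Q\otimes1$ satisfies
\begin{equation}\label{eq:two}
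I^\dagger I=\phi(1)=2 .
\end{equation}

Next we lift $A$. As $p$ divides $n$ exactly once, there is a unique prime $\fq\mid p$ with $\ord_\fq(\alpha_\phi)>0$, and it has degree one. It gives an orthogonal decomposition $R\otimes\Z_p=\Z_p\times R'$, where the form is unimodular on $R'$ and is $pu\cdot xy$ on the first factor, with $u\in\Z_p^\times$. Hence
\begin{equation}\label{eq:pdiv}
A[p^\infty]=E'[p^\infty]\times\big(E[p^\infty]\otimes_{\Z_p}R'\big).
\end{equation}
The polarization is $u$ times that of $E'$ on the first factor, and is given by the form on $R'$ on the second. Replacing $E$ and $E'$ by $\mathcal E$ and $\mathcal E'$ lifts \eqref{eq:pdiv} to $W$, together with the polarization and the action of $R[\zeta_3]$. By the Serre--Tate theorem \cite[Theorem~1.2.1]{Katz} and Grothendieck's existence theorem, $A$ lifts to a principally polarized abelian scheme over $W$ with an action of $R[\zeta_3]$. Let $J$ be its geometric generic fibre.

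The eigenvalues of $\zeta_3$ on $\Lie(J)$ have multiplicities $1$ and $2$. So the CM type of $J$ is not induced from $\Q(\zeta_3)$, which is the only proper CM subfield of $K$. Hence $J$ is simple and $\End(J)\otimes\Q=K$ \cite[Chapter~1, \S3]{Lang}. By \cite{OU}, it is the Jacobian of a smooth curve $C=C_\gamma$, which is defined over $\Qbar$ because $J$ has CM.

By Torelli's theorem, one of $\pm\zeta_3$ comes from an automorphism of $C$. Its fourth power $\rho$ satisfies $\rho_*=\zeta_3$. The quotient $C/\langle\rho\rangle$ has genus $0$, so there are five branch points. The five exponents of this Kummer cover are non-zero with sum zero modulo $3$, hence they are $\pm(1,1,1,1,2)$. Thus $C$ is a Picard curve. The polarized Jacobian is defined over $W[1/p]$, so Torelli's theorem also gives $j_3(C)\in W[1/p]$. It therefore suffices to prove $v(j_3(C))<0$ and to count the curves.

\subsection{The curves have good reduction}

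We first show that $A$ is indecomposable as a principally polarized abelian variety. Suppose not. Then $\zeta_3$ permutes the indecomposable factors, and at least one of them is an elliptic curve. It cannot permute three factors cyclically, because $1+\zeta_3+\zeta_3^2=0$. So there is a $\zeta_3$-stable elliptic factor $I_0:E_0\hookrightarrow A$. Lemma~\ref{lem:phiI} gives a positive functional $\phi_0=\phi_{I_0}$ with $\phi_0(1)=1$.

We have $n(\phi_0)\leq\Delta/27<p^2$, so the matrix \eqref{eq:gram} for $I_0$ has rank at least $2$ modulo $p$. Hence the images of $\Lie(E_0)$ under $R$ span a subspace of $\Lie(A)$ of dimension at least $2$. This subspace lies in one eigenspace of $\zeta_3$, so it is the tangent space of the second factor of \eqref{eq:pdiv}. Take $x\in R$ congruent to $(1,0)\in\Z_p\times R'$ modulo $p$. Then $xI_0$ is zero on tangent spaces, so $p\mid\phi_0(x)$. This says that $\ord_\fq(\alpha_{\phi_0})>0$. By Lemma~\ref{lem:rigid} we get $\phi=2\phi_0$, which is impossible as $n(\phi)$ is odd.

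It follows that the stable model $\mathcal C$ of $C$, over a finite extension $V$ of $W$, is smooth. The automorphism $\rho$ extends to $\mathcal C$. Since $3$ is invertible in $V$, the quotient $\mathcal C/\langle\rho\rangle$ is $\PP^1_V$ and the fixed scheme of $\rho$ is \'etale over $V$. So the five branch points have distinct reductions. Put the one with the exceptional exponent at infinity, and translate the others so that their sum is zero. Then $C$ is geometrically isomorphic to $y^3=f(x)$, where $f=x^4+ax^2+bx+c\in V[x]$ has separable reduction $\overline f$, and $A$ is the Jacobian of $\overline C:y^3=\overline f(x)$.

\subsection{The involution}

Let $\sigma=1-II^\dagger\in\End(A)$. By \eqref{eq:two} we have $\sigma^2=1$. Moreover, $\sigma^\dagger=\sigma$ and $\sigma$ commutes with $\zeta_3$. The image of $1-\sigma$ is the curve $I(E)$, so $\sigma\neq\pm1$. By Torelli's theorem, $\sigma=\pm\tau_*$ for an involution $\tau$ of $\overline C$ that commutes with~$\rho$.

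The automorphism $\rho$ acts by one cube root of unity on the uniformizer $y$ at its four finite fixed points, and by the inverse root on the uniformizer $x/y$ at infinity. Hence $\tau$ fixes the point at infinity. As $\tau\notin\langle\rho\rangle$, it acts on $x$ by $x\mapsto t-x$ for some $t$. This map permutes the roots of $\overline f$, whose sum is zero, so $t=0$. We conclude that $\overline f$ is even and
\begin{equation}\label{eq:tau}
\tau(x,y)=(-x,y).
\end{equation}
Thus $v(b)>0$, and $v(c)=0$ because $\overline f$ is separable. This proves $v(j_3(C))<0$.

Finally, suppose that an isomorphism $C_\gamma\to C_{\gamma'}$ respects the actions of $K$ on the Jacobians. It induces an $R[\zeta_3]$-linear isomorphism $g:A_\gamma\to A_{\gamma'}$ of polarized varieties. By \eqref{eq:tau}, it carries $\sigma$ to $\pm\sigma$, and the sign is $+$ because $1-\sigma$ has one-dimensional image. So $g$ maps $I_\gamma(E)$ to $I_{\gamma'}(E)$. The kernel of $I_\gamma$ has odd order and lies in $E[2]$, so it is trivial. Hence $gI_\gamma=I_{\gamma'}\omega$ for some $\omega\in\Aut(E)=\Z[\zeta_3]^\times$. The quotient map $B\to A_\gamma$ is $Q\otimes x\mapsto xI_\gamma(Q)$, so we get $G_\gamma=G_{\gamma'}$ and $(\gamma)=(\gamma')$. As $K$ has at most $6$ automorphisms, each curve arises from at most $6$ ideals $(\gamma)$. This proves Proposition~\ref{prop:curves}.\qed

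\section{Cubic rings from quadratic ideals}\label{sec:rings}

For a given prime $p$, we now need a functional with $\phi(1)=2$ and $n(\phi)=p$ for which \eqref{eq:amgm} is close to an equality. In this section we reduce this to a question about the maximal order $S=\Z[\sqrt{-2p}]$. The multiplication table below is a variant of the classical one of Delone and Faddeev. An ideal of $S$, or a vector in a lattice, is \emph{primitive} if it is not divisible by an integer greater than $1$.

\begin{lemma}\label{lem:ring}
Let $p$ be an odd prime and let $\fa$ be a primitive ideal of $S$ whose norm $h$ is prime to $2p$. Let $\xi$ be a primitive vector of $\fa^2$ of norm $h^2h'$ with $h'$ even. Then there is a cubic ring $R$ with a positive functional $\phi$ such that $\phi(1)=2$, $n(\phi)=p$ and
\[
\Delta(R)\leq p\left(\frac32+\frac{(h-h')^2}{3hh'}+\frac{2hh'}{3p}\right)^3 .
\]
\end{lemma}

\begin{proof}
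For $b,c,e,f\in\Z$ and $d,g\in\frac12+\Z$, define a commutative product on $\Q\oplus\Q\omega\oplus\Q\theta$ by
\begin{align*}
\omega^2&=(dg+bf)+(d-g)\omega+b\theta,\\
\omega\theta&=(be-cd)+c\omega+d\theta,\\
\theta^2&=(cf+eg)+e\omega+(c-f)\theta .
\end{align*}
Expanding gives $\omega^2\cdot\theta=\omega\cdot\omega\theta$ and $\theta^2\cdot\omega=\theta\cdot\omega\theta$, so the product is associative. The lattice $R=\Z+\Z(\omega+\frac12)+\Z\theta$ consists of the $x+y\omega+z\theta$ with $y,z,x-\frac12y\in\Z$. For the products $(\omega+\frac12)^2$, $(\omega+\frac12)\theta$ and $\theta^2$, the coordinates $y,z$ are integers and $x-\frac12y$ equals
\[
bf+(d+\tfrac12)(g-\tfrac12),\qquad be-c(d+\tfrac12),\qquad cf+e(g-\tfrac12).
\]
So $R$ is a ring. Define $\phi:R\to\Z$ by $\phi(x+y\omega+z\theta)=2x$.

We now choose the parameters. The ideal $\fa^2$ is primitive of odd norm, so it has a basis $h^2$, $\sqrt{-2p}-2B$ with $B\in\Z$, and $D=(p+2B^2)/h^2$ is an odd integer. Write
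\[
\xi=wh^2+e(\sqrt{-2p}-2B)=u+e\sqrt{-2p}
\]
with $\gcd(w,e)=1$. As $h'$ is even, so are $u$ and $w$, hence $e$ is odd. Choose integers $c,t$ with
\[
2cw-et=1\qquad\text{and}\qquad c\equiv B\bmod2 .
\]
Then $t$ is odd, and we are free to change $c$ by multiples of $2e$. Put
\[
f=hw,\qquad 2g=-ht,\qquad 2d=De-2Bw,\qquad 2b=Dc-Bt .
\]
These parameters lie in the required sets, and substitution gives
\[
\phi(\theta^2)=h,\qquad\phi(\omega\theta)=B,\qquad\phi(\omega^2)=\tfrac12hD,\qquad h'=f^2+4de .
\]
Let $\omega'=\omega-(B/h)\theta$. Then $1,\theta,\omega'$ is an orthogonal basis for $\phi(xy)$, with squared lengths $2$, $h$, $p/(2h)$. So $\phi$ is positive and $n(\phi)=p$.

From the table we read off $\tr(\theta)=2c-f=:s$ and $\tr(\omega)=2d-g$. Using $h=2cf+2eg$, we get $2e\tr(\omega)=h'-h+fs$, and so $2e\tr(\omega')=h'-h+su/h$. Let $\alpha=\alpha_\phi$. Since $\phi(\alpha^{-1}x)=\tr(x)$, expanding $\alpha^{-1}$ in the orthogonal basis gives
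\begin{align*}
\tr(\alpha^{-1})=\phi(\alpha^{-2})&=\frac92+\frac{s^2}{h}+\frac{h}{2pe^2}\Big(h'-h+\frac{su}{h}\Big)^2\\
&=\frac92+\frac{(h-h')^2}{hh'}+\frac{hh'}{2pe^2}(s-s_0)^2 .
\end{align*}
In the last step we completed the square using $u^2+2pe^2=h^2h'$, and $s_0$ does not depend on $c$. We can change $s$ by multiples of $4e$, so we may assume $|s-s_0|\leq2|e|$. The lemma follows from $\Delta(R)/p=(\alpha_1\alpha_2\alpha_3)^{-1}\leq(\frac13\tr(\alpha^{-1}))^3$.
\end{proof}

\section{Using small split primes to reach every prime}\label{sec:split}

In this section we find $\fa$ and $\xi$ for which $h/h'$ is close to $1$ and $hh'/p$ is small. Fix $0<\eta<\frac1{10}$. Implied constants may depend on $\eta$, and $p$ is large in terms of~$\eta$.

\begin{proposition}\label{prop:ideal}
Let $T=\eta\sqrt{2p}$. For every sufficiently large prime $p$ there are $\fa$ and $\xi$ as in Lemma~\ref{lem:ring} with $T\leq h,h'\leq(1+\eta)^2T$.
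\end{proposition}

We need the following input. Any constant less than $1$ in place of $7/8$ would do, after enlarging the exponent $100$ below.

\begin{theorem}[{\cite{QRH}; see also \cite[Corollary~14.1]{Liu}}]\label{thm:qrh}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{theorem}

Let $\chi$ be the quadratic character of $\Q(\sqrt{-2p})$. By Theorem~\ref{thm:qrh} and the explicit formula \cite[\S19]{Davenport}, the sum of $\chi(\ell)\log\ell$ over the primes $\ell\leq x$ is $O(x^{7/8}\log^2(px))$. Put $L=(\log p)^{100}$. For $L\leq x\leq p$, the prime number theorem now gives
\begin{equation}\label{eq:split}
\#\{\ell\in[x,(1+\eta)x]:\ \ell\text{ is a prime that splits in }S\}\gg x/\log x .
\end{equation}

Choose a set $\mathcal L$ of $k=\lfloor(\log\log p)^2\rfloor$ split primes in $[L,(1+\eta)L]$, and for each $\ell\in\mathcal L$ choose a prime $\fl$ of $S$ above it. Let $\fn=\prod\fl^2$. Its norm is $N=\prod\ell^2=p^{o(1)}$. We will take $\fa=\fl\fb$, where $\fb$ is a prime of norm about $T/L$.

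We view $S$ as a subring of $\CC$. Each ideal class contains exactly one fractional ideal $\Lambda_z=\Z+\Z z$ with $z$ in the standard fundamental domain for $\mathrm{SL}_2(\Z)$. We identify the class with $z$, and $\Lambda_z$ with $\Z^2$. The quotient $\Lambda_z/\fl^2\Lambda_z$ is cyclic of order $\ell^2$. So there is a point $\pi_\ell(z)\in\PP^1(\Z/\ell^2\Z)$ such that a primitive vector lies in $\fl^2\Lambda_z$ if and only if it reduces to $\pi_\ell(z)$. We will use twice that, by genus theory, squaring on the class group of $S$ has a kernel of order~$2$.

\subsection{Counting close pairs}

The following is a form of Linnik's basic lemma. The passage to a pair of ideals is the one used by Gross and Zagier in \cite[Chapter~II]{GZ2}.

\begin{lemma}\label{lem:pairs}
The number of pairs of classes $(z,z')$ with $|z-z'|^2\leq\frac12\operatorname{Im}(z)\operatorname{Im}(z')$ and $\pi_\ell(z)=\pi_\ell(z')$ for all $\ell\in\mathcal L$ is $O(pN^{-1}\log^3p)$.
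\end{lemma}

\begin{proof}
There are $O(\sqrt p\log p)$ classes, so we may assume $z\neq z'$. The $\R$-linear map $g:\CC\to\CC$ with $g(1)=1$ and $g(z)=z'$ is
\[
g(x)=\beta_1x+\beta_2\overline x,\qquad\text{where}\quad\beta_1=\frac{z'-\overline z}{z-\overline z},\quad\beta_2=\frac{z-z'}{z-\overline z}.
\]
Let $\vartheta=\sqrt{-2p}$. For $x\in\Lambda_z$, the elements
\[
\vartheta g(x)+g(\vartheta x)=2\vartheta\beta_1x\qquad\text{and}\qquad\vartheta g(x)-g(\vartheta x)=2\vartheta\beta_2\overline x
\]
lie in $\Lambda_{z'}$. The second one even lies in $\fn\Lambda_{z'}$, because $g(\fn\Lambda_z)=\fn\Lambda_{z'}$ and $\vartheta$ is congruent to an integer modulo $\fn$. So
\[
\fc_1=2\vartheta\beta_1\Lambda_z\Lambda_{z'}^{-1}\qquad\text{and}\qquad\fc_2=2\vartheta\beta_2\overline{\Lambda_z}\Lambda_{z'}^{-1}
\]
are non-zero integral ideals, and $\fn\mid\fc_2$. The norm of $\Lambda_z$ is $\operatorname{Im}(z)/\sqrt{2p}$, which gives
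\[
\mathrm N\fc_2=\frac{2p\,|z-z'|^2}{\operatorname{Im}(z)\operatorname{Im}(z')}\leq p\qquad\text{and}\qquad\mathrm N\fc_1=\mathrm N\fc_2+8p .
\]
The ideals $\fc_1\fc_2^{-1}$ and $\fc_1$ lie in the classes of $\Lambda_z^2$ and $\Lambda_z\Lambda_{z'}^{-1}$. Hence each pair $(\fc_1,\fc_2)$ comes from at most two pairs $(z,z')$. With $d$ the divisor function, the number of pairs is at most
\[
2\sum_{m\leq p/N}d(m)\,d(Nm+8p).
\]
By Shiu's theorem \cite{Shiu}, the sum of $d(m)^2$ over the $m\leq x$ in a reduced residue class modulo $q\leq x^{1/2}$ is $O(x\log^3x/\varphi(q))$. We have $\gcd(8p,N)=1$ and $\varphi(N)\gg N$, so the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ideal}}

By \eqref{eq:split}, there are $\gg\sqrt p/(L\log p)$ split prime ideals $\fb$ with norm in $[T/L,(1+\eta)T/L]$. They lie in distinct classes, because a principal ideal $\fb\overline{\fb'}$ of norm less than $2p$ is generated by an integer. Hence the ideals $\fb^2$ occupy $\gg\sqrt p/(L\log p)$ classes.

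The class $z$ contains an integral ideal of norm $\sqrt{2p}/\operatorname{Im}(z)$. So only $O(L^{-3/2}\sqrt p\log p)$ classes have $\operatorname{Im}(z)>L^{3/2}$, and we discard them. Let $\delta=\eta/100$. We cover the rest of the fundamental domain by $O(\log L)$ boxes
\[
|\operatorname{Re}(z)-x_0|\leq\delta,\qquad|\operatorname{Im}(z)/y_0-1|\leq\delta,
\]
with centres $z_0=x_0+iy_0$ satisfying $|x_0|\leq\frac12$ and $\frac12\sqrt3\leq y_0\leq L^{3/2}$. Let $\ft$ be the prime of $S$ above $2$. Then $\ft\Lambda_z$ is one of the three sublattices of index $2$ in $\Z^2$. By the pigeonhole principle, there is a set $\mathcal Z$ of classes of ideals $\fb^2$ that lie in one box and give one sublattice $M$, with
\begin{equation}\label{eq:Z}
\#\mathcal Z\gg\frac{\sqrt p}{L\log^2p}.
\end{equation}

Let $Q_z(m,n)=|m+nz|^2/\operatorname{Im}(z)$, a quadratic form of determinant $1$. For $z$ in our box we have $|z-z_0|\leq2.2\,\delta y_0$, hence $|Q_z/Q_{z_0}-1|\leq6\delta$. For $\ell\in\mathcal L$, let $V_\ell$ be the set of coprime pairs $(m,n)\in M$ with $n>0$ and
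\[
(1+\tfrac13\eta)\,\eta\ell^2\leq Q_{z_0}(m,n)\leq(1+\tfrac23\eta)\,\eta\ell^2 .
\]
For these pairs and all $z\in\mathcal Z$ we get
\begin{equation}\label{eq:annulus}
\eta\ell^2\leq Q_z(m,n)\leq(1+\eta)\eta\ell^2 .
\end{equation}

We claim that $\#V_\ell\gg\ell^2$. The coprime pairs in $M$ are the coprime pairs in one non-zero class modulo $2$. For the metric $Q_{z_0}$, the lattice $\Z^2$ has a fundamental parallelogram of area $1$ and diameter $O(\sqrt{y_0})$. A pair in the half-annulus has $0<n\leq\ell/\sqrt{y_0}$. For odd $d\leq\ell/\sqrt{y_0}$, the number of pairs in the half-annulus that lie in our class and are divisible by $d$ is
\[
\frac{\pi\eta^2\ell^2}{24d^2}+O\Big(\frac{\ell\sqrt{y_0}}{d}\Big).
\]
M\"obius inversion gives a main term $\gg\ell^2$ and an error $O(\ell\sqrt{y_0}\log\ell)=O(\ell^{7/4}\log\ell)$, which proves the claim.

The determinant of two distinct elements of $V_\ell$ is non-zero, and by \eqref{eq:annulus} its absolute value is less than $\ell^2$. So $V_\ell$ injects into $\PP^1(\Z/\ell^2\Z)$. Its image $\overline V_\ell$ fills a proportion at least $\kappa$ of that set, for some $\kappa\in(0,1)$ depending only on $\eta$.

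Suppose that $\pi_\ell(z)\notin\overline V_\ell$ for all $z\in\mathcal Z$ and $\ell\in\mathcal L$. Then $(\pi_\ell(z))_{\ell}$ takes at most
\[
(1-\kappa)^k\prod_{\ell\in\mathcal L}\ell(\ell+1)\leq2(1-\kappa)^kN
\]
values on $\mathcal Z$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:pairs},
\[
\frac{(\#\mathcal Z)^2}{2(1-\kappa)^kN}\ll\frac{p\log^3p}{N}.
\]
With \eqref{eq:Z} this gives $(1-\kappa)^{-k}\ll(\log p)^{207}$. This is false for large $p$, as $k/\log\log p\to\infty$.

So there are $z\in\mathcal Z$ and $\ell\in\mathcal L$ such that some vector of $V_\ell$ lies in $\ft\fl^2\Lambda_z$. A homothety $\Lambda_z\to\fb^2$ carries it to an element $\xi\in\ft\fl^2\fb^2$. This element is primitive in $\fb^2$, hence also in $\fa^2$ for $\fa=\fl\fb$. The norm $h$ of $\fa$ is a product of two distinct split primes and lies in $[T,(1+\eta)^2T]$. The number $h'=|\xi|^2/h^2$ is even, and it lies in $[T,(1+\eta)T]$ by \eqref{eq:annulus}.\qed

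\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Proposition~\ref{prop:ideal} and Lemma~\ref{lem:ring} give $R$ and $\phi$ with $\phi(1)=2$, $n(\phi)=p$ and
\[
\tfrac{27}{8}p\leq\Delta(R)\leq(\tfrac32+4\eta^2)^3p .
\]
For small $\eta$, Lemma~\ref{lem:domain} shows that $R$ is an order in a totally real cubic field. We also have $3p<\Delta(R)<4p$. So $p\nmid\Delta(R)$, and $p^6>4\Delta(R)^5$ once $p>4096$. By Proposition~\ref{prop:curves} with $r=1$, the prime $p$ is a denominator prime of a curve with $\OO_+\supset R$. As $\Delta(\OO_+)\leq\Delta(R)$, it remains to take $\eta$ small in terms of $\epsilon$.
\end{proof}

\section{Maximal orders}\label{sec:maximal}

In this section we use a one-generator family of rings, which can be sieved for maximality. Let $R=\Z[\nu]$ with $\nu^3-P\nu+U=0$, and for $h\in\Z_{>0}$ define $\phi$ by
\[
\phi(1)=2,\qquad\phi(\nu)=0,\qquad\phi(\nu^2)=h .
\]
Then $\Delta(R)=4P^3-27U^2$ and
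\begin{equation}\label{eq:n}
n(\phi)=\det\begin{pmatrix}2&0&h\\0&h&-2U\\h&-2U&Ph\end{pmatrix}=h^2(2P-h)-8U^2 .
\end{equation}
If this determinant is positive, then $\phi$ is a positive functional, and in particular $\Delta(R)>0$.

\begin{proposition}\label{prop:sieve}
Let $r$ be an odd positive integer and let $\epsilon>0$. For all but $O_{r,\epsilon}(X^{99/100})$ primes $p\leq X$, there are odd positive integers $h,P,U$ such that $\Delta=4P^3-27U^2$ is squarefree and
\[
rp=h^2(2P-h)-8U^2>(1-\epsilon)\tfrac{32}{27}P^3 .
\]
\end{proposition}

\begin{proof}
Fix a small $\eta>0$. It suffices to bound the number of exceptional $n=rp$ in an interval $(X,(1+\eta)X]$ with $X$ large. Let $H=(2X)^{1/3}$ and $Y=\eta H^{3/2}$. By a \emph{solution} for $n$ we mean a pair $(h,U)$, with $h\in(H,(1+\eta)H]$ prime and $1\leq U\leq Y$, such that $h^2\mid n+8U^2$. A solution determines an integer $P$ by
\[
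2h^2P=h^3+n+8U^2 .
\]
We have $P=(\frac34+O(\eta))H$, so $\frac{32}{27}P^3=(1+O(\eta))n$. For small $\eta$, it remains to find a solution with $P,U$ odd and $\Delta$ squarefree.

Consider a residue class of pairs $(h,U)$ modulo $M$. Let $\mathcal H$ and $\mathcal U$ be the sets of primes $h$ and integers $U$ in our ranges that belong to this class. We write the number of solutions in the class as the \emph{main term} $\#\mathcal U\sum_{h\in\mathcal H}h^{-2}$ plus an error $E(n)$. Let $\delta>0$ be small. For $M\leq H^{1/2}$, Lemma~\ref{lem:variance} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:error}
\sum_{n\leq H^3}|E(n)|\ll M^{1/2}H^{13/4+\delta}.
\end{equation}
Let $Z_0\geq\max\{3,r\}$ be a large constant and let $Z=H^{1/28}$.

\emph{Primes $\ell\leq Z_0$.} Let $M_0=4\prod_{2<\ell\leq Z_0}\ell$. We fix a class modulo $M_0$, depending on $n$, as follows. Modulo $4$, take $h\equiv n$ and $U\equiv1$. Modulo each odd $\ell\leq Z_0$, take $U\equiv0$ and $h\equiv\pm1$ with $h^3\not\equiv-n$. For solutions in this class, $P$ and $U$ are odd and $\Delta$ is prime to $M_0$. By the prime number theorem in progressions, the main term of the class is
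\[
\Sigma\sim\frac{\eta}{1+\eta}\cdot\frac{Y}{M_0\,\varphi(M_0)\,H\log H}\gg\frac{H^{1/2}}{\log H}.
\]

\emph{Primes $Z_0<\ell\leq Z$.} These do not divide $6hn$. The polynomial
\[
g(h,U)=2h^6\Delta=(h^3+n+8U^2)^3-54h^6U^2
\]
has derivative $\partial g/\partial U=12h^4U(16P^2-9h^2)$. Consider a common zero of the two modulo $\ell$ with $h\not\equiv0$. If $U\equiv0$, then $h^3\equiv-n$. Otherwise $4P\equiv\pm3h$, which gives $16U^2\equiv\pm h^3$ and $n\equiv(\pm1-1)h^3$; the upper sign is excluded by $\ell\nmid n$. So there are at most $9$ common zeros. There are at most $6\ell$ other zeros of $g$, and each lifts to exactly $\ell$ zeros modulo $\ell^2$. Hence the condition $\ell^2\mid\Delta$ confines $(h,U)$ to at most $15\ell^2$ classes modulo $\ell^2$.

By the Brun--Titchmarsh inequality, each resulting class modulo $M_0\ell^2$ has main term $O(\Sigma/\ell^4)$, with an absolute implied constant once $X$ is large. These main terms add up to $O(\Sigma/Z_0)$, and we choose $Z_0$ so that this is at most $\Sigma/2$.

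Let $E^*(n)$ be the sum of $|E(n)|$ over all $M^2$ classes modulo each of the moduli $M=M_0$ and $M=M_0\ell^2$. By \eqref{eq:error},
\[
\sum_nE^*(n)\ll Z^6H^{13/4+\delta}=H^{7/2-1/28+\delta}.
\]

\emph{Primes $\ell>Z$.} Let $F(n)$ be the number of solutions with $\ell^2\mid\Delta$ for some prime $\ell>Z$. We count the pairs $(P,U)$ that can occur; they satisfy $1\leq P\leq H$, $1\leq U\leq H^{3/2}$ and $\Delta>0$. Let first $\ell\leq H$. If $\ell\mid P$, then $\ell\mid U$. If $\ell\nmid P$, then $P$ confines $U$ to two classes modulo $\ell^2$. This gives $O(H^{5/2}/\ell^2+H)$ pairs for each $\ell$. If $\ell>H$, then $\Delta=m\ell^2$ with $1\leq m\leq4H$. For given $P$ and $m$, the imaginary quadratic norm equation $(9U)^2+3m\ell^2=12P^3$ has $O(H^\delta)$ solutions. In total there are $O(H^{5/2}/Z+H^{2+\delta})$ pairs. As $(h,P,U)$ determines $n$, we get
\[
\sum_nF(n)\ll H^{7/2-1/28}.
\]

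There are at least $\Sigma/2-E^*(n)-F(n)$ solutions with $P,U$ odd and $\Delta$ squarefree. This is positive for all but $O(H^{3-1/28+2\delta})$ values of $n$. Since $H^3=2X$ and $\frac1{84}>\frac1{100}$, the proposition follows.
\end{proof}

\begin{remark}\label{rem:apply}
The rings obtained in this way satisfy the hypotheses on $R$ in Proposition~\ref{prop:curves}. Indeed, $T^3-PT+U$ is irreducible modulo $2$, so $K_+=\Q(\nu)$ is a totally real cubic field. By \eqref{eq:amgm} and $\Delta\leq4P^3$,
\[
\frac{27r}{8}\leq\frac{\Delta}{p}<\frac{27r}{8(1-\epsilon)}.
\]
As $r$ is odd, this interval contains no integer when $\epsilon$ is small in terms of $r$, and then $p\nmid\Delta$. The inequality $p^6>4\Delta^5$ holds for large $p$.

Moreover, $R$ is maximal because $\Delta$ is squarefree. We have $3\nmid\Delta$, since otherwise $3\mid P$ and $27\mid\Delta$. So $R[\zeta_3]$ is the maximal order of $K=K_+(\zeta_3)$.
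\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
We may assume that $\epsilon$ is small. Apply Propositions~\ref{prop:sieve} and~\ref{prop:curves} with $r=1$, and take $\mu=2\nu$. Then $\tr(\mu^2)=8P$, so $\frac1{432}\tr(\mu^2)^3=\frac{32}{27}P^3$.
\end{proof}

\section{The conjecture on the exponents}\label{sec:conj}

We first recall the integer $N_\mu$ of \cite[Section~9]{KLS}. Let $\mu\in\Z+2\OO_+$ generate $K_+$. For $x\in\Z$ and $a\in\Z_{>0}$, there are unique integers $b,e,f$ for which the first of the matrices
\[
M=\begin{pmatrix}x&a&b\\1&0&e\\0&1&f\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}1&0&0\\0&a&b\\0&b&ae+bf\end{pmatrix}
\]
is a root of the minimal polynomial of $\mu$ \cite[Lemma~5.4]{KLS}. The number $N_\mu$ is the product of $m^2\det\Gamma$ over a certain finite set of triples $(x,a,m)$, all of which satisfy $m\in\{1,2\}$ and $\det\Gamma>0$. We need nothing more about this set.

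Conjecture~9.2 of \cite{KLS} asserts that there are constants $s_0,e_0\in\Q_{>0}$ with
\begin{equation}\label{eq:conj}
\sum_C\max\{0,-v(j(C))\}\leq l\,\big(v(s_0)+e_0\,v(N_\mu)\big)
\end{equation}
for all $\OO$, $\mu$, $v$ and $j=u/b^l$. Here $C$ runs over the isomorphism classes of Picard curves with primitive CM by $\OO$. (The minus sign is missing in \cite{KLS}. It is clearly intended, as the conjecture is about denominators and would otherwise fail for constant~$j$.)

\begin{theorem}\label{thm:conj}
Let $k\geq0$. For all but $O_k(X^{99/100})$ of the primes $p\leq X$ with $p\equiv2\bmod3$, there are a maximal order $\OO$ in a sextic CM field and an element $\mu$ as above such that, for every valuation $v$ with $v(p)=1$,
\[
v(N_\mu)\leq6\qquad\text{and}\qquad\sum_C\max\{0,-v(j_3(C))\}\geq2^k/6 .
\]
In particular, \eqref{eq:conj} fails for every choice of $s_0$ and $e_0$.
\end{theorem}

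\begin{proof}
Fix a product $r$ of $k$ distinct primes that are $1$ modulo $3$. Take $R=\Z[\nu]$ from Proposition~\ref{prop:sieve} and Remark~\ref{rem:apply}, and let $\OO=R[\zeta_3]$ and $\mu=2\nu$. Proposition~\ref{prop:curves} gives the lower bound for the sum.

Consider a triple $(x,a,m)$ that contributes to $N_\mu$, and let $\mathbf e=(1,0,0)^{\mathsf T}$. The matrix $\Gamma$ is positive definite, $\Gamma M$ is symmetric, and $\mathbf e,M\mathbf e,M^2\mathbf e$ is a basis of $\Z^3$. Therefore
\[
\psi(g(\mu))=\mathbf e^{\mathsf T}\,\Gamma\,g(M)\,\mathbf e\qquad(g\in\Z[T])
\]
defines a positive functional on $\Z[\mu]$ with $\psi(1)=1$ and $n(\psi)=\det\Gamma$. It determines $(x,a)$, because $\psi(\mu)=x$ and $\psi(\mu^2)=x^2+a$.

The discriminant $64\Delta(R)$ of $\Z[\mu]$ is prime to $p$ and is $O_r(p)$. So for large $p$, Lemma~\ref{lem:rigid} applies to $\Z[\mu]$. There are at most three primes above $p$, hence at most three $\psi$ with $p\mid n(\psi)$. Each of them has $n(\psi)<p^2$ by \eqref{eq:amgm}, and each occurs with at most two values of $m$. This gives $v(N_\mu)\leq6$.

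Finally, we have $v(s_0)=0$ for large $p$. So \eqref{eq:conj} with $j=j_3$ would give $2^k/6\leq24e_0$ for all~$k$.
\end{proof}

\section{Examples}\label{sec:examples}

In both examples, the largest denominator prime is the last prime allowed by Theorem~\ref{thm:main}(a).

\medskip

\textbf{Example 1.} Let $K_+=\Q(\nu)$ with $\nu^3-\nu^2-4\nu-1=0$, so that $\Delta=169$. The conjectural model of the curve with CM by the maximal order has denominator primes $2$, $5$ and $47$ \cite[Example~3.2]{KLS}. Our bound is $\frac8{27}\cdot169\approx50.07$, while the bound $(1+\frac{16}{\pi}\Delta^{1/2})^3$ of \cite[Theorem~2.2]{KLS} is about $3\cdot10^5$. The functional with values $2,0,5$ on $1,\nu,\nu^2$ has determinant~$47$.

\medskip

\textbf{Example 2.} Let $K_+=\Q(\nu)$ with $\nu^3-17\nu+9=0$. The discriminant $\Delta=17465=5\cdot7\cdot499$ is squarefree. Taking $h=23$ in \eqref{eq:n} gives
\[
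n(\phi)=23^2\cdot11-8\cdot9^2=5171,
\]
which is a prime that is $2$ modulo $3$ and satisfies $5171^6>4\Delta^5$. By Proposition~\ref{prop:curves}, it is a denominator prime of a Picard curve with CM by the maximal order of $K_+(\zeta_3)$. On the other hand, $\frac{8}{27}\Delta\approx5174.8$. So $5171$ is exactly the largest denominator prime for this order, and we have found it without computing any curve. For $\mu=2\nu$, the bound of \cite{KLS} is $\tr(\mu^2)^3=2515456$.

\appendix

\section{A lemma about square divisors}\label{appendix}

Here we prove the variance estimate used in Section~\ref{sec:maximal}.

\begin{lemma}\label{lem:variance}
Let $M\leq H^{1/2}$ be a positive integer and let $1\leq Y\leq H^{3/2}$. Let $\mathcal H$ be a set of primes in $(H,2H]$, and let $\mathcal U$ be the set of integers in $[1,Y]$ in one residue class modulo $M$. Put
\[
E(n)=\sum_{h\in\mathcal H}\Big(\#\{U\in\mathcal U:h^2\mid n+8U^2\}-\frac{\#\mathcal U}{h^2}\Big).
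\]
Then $\sum_{1\leq n\leq H^3}E(n)^2\ll_\delta MH^{7/2+\delta}$ for every $\delta>0$.
\end{lemma}

\begin{proof}
We may assume that $H$ is large. Let $G(\theta)=\sum_{U\in\mathcal U}\exp(16\pi i\theta U^2)$. Then
\[
E(n)=\sum_\theta h^{-2}G(\theta)\exp(2\pi in\theta),
\]
where $\theta=a/h^2$ runs over the fractions with $h\in\mathcal H$ and $0<a<h^2$. These fractions are distinct. We insert the Fej\'er weight $(\sin t/t)^2$ with $t=\pi n/(2H^3)$, which is $\gg1$ for $1\leq n\leq H^3$, and sum over all $n\in\Z$. Poisson summation and $2|G(\theta)G(\theta')|\leq|G(\theta)|^2+|G(\theta')|^2$ give
\[
\sum_{1\leq n\leq H^3}E(n)^2\ll H^{-1}\sum_{|\theta-\theta'|\leq H^{-3}}|G(\theta)|^2 .
\]
We have to show that the last sum is $O(MH^{9/2+\delta})$.

Consider first the terms with $\theta=\theta'$. If $U^2\equiv U'^2\bmod h^2$, then either $U\equiv\pm U'\bmod h^2$, or $h$ divides both $U$ and $U'$. By orthogonality, each $h$ contributes $O(h^2(Y+Y^2/h^2))$. The total is $O(H^{9/2})$.

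If $\theta=a/h^2$ and $\theta'=a'/h'^2$ are distinct, then $h\neq h'$, and $t=ah'^2-a'h^2$ satisfies $0<|t|\leq16H$. The triple $(h,h',t)$ determines $a$ and $a'$, so there are $O(H^3)$ such pairs. Weyl differencing gives
\[
|G(\theta)|^2\ll Y+\sum_{1\leq d\leq Y/M}\min\big\{Y,\|16M^2d\theta\|^{-1}\big\},
\]
where $\|\cdot\|$ is the distance to the nearest integer. The first term contributes $O(H^{9/2})$.

For the other terms, write $16M^2da=qh^2+k$ with $|k|\leq h^2/2$, and let $k'=16M^2da'-qh'^2$. Then $\|16M^2d\theta\|=|k|/h^2$ and
\[
kh'^2-k'h^2=16M^2dt .
\]
The right hand side is non-zero and is $O(MH^{5/2})$. For given $(h,h',k)$ there are therefore $O(MH^{1/2})$ values of $k'$, and by the divisor bound each of them allows $O(H^{\delta/2})$ pairs $(d,t)$. So these terms contribute
\[
\ll H^2\cdot MH^{1/2+\delta/2}\sum_{|k|\leq2H^2}\min\{Y,H^2/|k|\}\ll MH^{9/2+\delta}.\qedhere
\]
\end{proof}

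\end{document}
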